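\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pat}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tN}{\widetilde N}
\newcommand{\be}{\mathbf{e}}
\newcommand{\nm}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{Classical Solutions of Semi-linear Backward Stochastic Integral Partial Differential Equations: Nonlinear Generators, General Jumps and Sharp Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We study degenerate semi-linear systems of backward stochastic integral partial differential equations on $\R^n$. Chen and Tang obtained classical solutions for finite jump measures, invertible jump maps, generators affine in the martingale integrands, and data with more than $3+n/2$ derivatives. We allow infinite activity and non-invertible jumps, lower the threshold to $1+n/2$, and show that the new threshold is sharp. For finite jump measures we prove that the affine structure can be dropped exactly when $n\le2$: in higher dimensions there are systems with smooth data and no bounded classical solution. In every dimension, two derivatives and a general nonlinear generator still give a unique strong solution, whose first component is $C^2$ in space and satisfies the stochastic Feynman--Kac formula.

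\section{Introduction}

When the coefficients of a diffusion are random, Kolmogorov's backward equation becomes a backward stochastic partial differential equation (BSPDE). Such equations occur as adjoint equations in filtering and control, and as stochastic Hamilton--Jacobi--Bellman equations \cite{Pe}. If the state process jumps, nonlocal terms appear, and one speaks of a backward stochastic integral partial differential equation (BSIPDE). Classical solutions are of particular interest because they can be evaluated along every trajectory of the state process.

For super-parabolic BSPDEs there is a Schauder theory, see Tang and Wei \cite{TW} and also \cite{LTY}. Degenerate equations have no smoothing effect. They were studied in Sobolev spaces by Ma and Yong \cite{MY}, Hu, Ma and Yong \cite{HMY}, and Du, Tang and Zhang \cite{DTZ}. Generators that are nonlinear in the martingale integrand were treated by Ma, Yin and Zhang \cite{MYZ} and by Du and Zhang \cite{DZ} at the level of first derivatives; the second-order theory in \cite{DZ} requires a generator independent of that integrand. Tang \cite{Ta} constructed classical solutions from stochastic flows, and Chen and Tang \cite{CT} extended this to jumps under the four restrictions listed in the abstract. Recently, Xiong, Xu, Xu and Yang \cite{XXXY} applied the flow method to linear Brownian equations with unbounded coefficients and $\lfloor n/2\rfloor+4$ derivatives. Meng and Zhang \cite{MZ} obtained strong solutions of uniformly parabolic BSIPDEs, with a finite jump measure and a Jacobian of the jump map bounded away from zero.

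Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\F,P)$. Let $N$ be an independent Poisson random measure on $(0,T]\times E$ with intensity $dt\,v(de)$, where $(E,\mathcal E,v)$ is $\sigma$-finite and $\mathcal E$ is countably generated. We write $\tN$ for the compensated measure, $\{\F_t\}$ for the augmented filtration of $(W,N)$, and $\mathcal P$ for the predictable $\sigma$-field.

We consider the following system for an $\R^l$-valued field $p$ and its martingale integrands $q,r$:
\begin{equation}\label{eq}
\left\{\begin{aligned}
dp(t,x)&=-\big[\A(p,q,r)(t,x)+f\big(t,x,p(t,x),\hat q(t,x),\hat r(t,\cdot,x)\big)\big]dt\\
&\quad+q(t,x)\,dW_t+\int_Er(t,e,x)\,\tN(de\,dt),\\
p(T,x)&=\varphi(x),\qquad x\in\R^n.
\end{aligned}\right.
\end{equation}
Here $\phi_{t,e}(x):=x+g(t,e,x)$, the column index $\mu$ is summed from $1$ to $d$, and
\begin{equation}\label{op}
\begin{aligned}
\hat q(t,x)&:=q(t,x)+\pat p(t-,x)\sigma(t,x),\\
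\hat r(t,e,x)&:=r(t,e,\phi_{t,e}(x))+p(t-,\phi_{t,e}(x))-p(t-,x),\\
\A(p,q,r)&:=\tfrac12\pat^2p(\sigma^\mu,\sigma^\mu)+\pat p\,b+\pat q^\mu\sigma^\mu+\int_E(\hat r-r-\pat p\,g)\,v(de).
\end{aligned}
\end{equation}
For $v(E)<\infty$ this is equation (1.1) of \cite{CT}. The associated forward-backward system, started at a stopping time $\tau$ from an $\F_\tau$-measurable point $\xi$, is
\begin{equation}\label{fb}
\left\{\begin{aligned}
dX_t&=b(t,X_t)dt+\sigma(t,X_t)dW_t+\int_Eg(t,e,X_{t-})\tN(de\,dt),&X_\tau&=\xi,\\
dY_t&=-f(t,X_t,Y_t,Z_t,U_t)dt+Z_tdW_t+\int_EU_t(e)\tN(de\,dt),&Y_T&=\varphi(X_T).
\end{aligned}\right.
\end{equation}
Suppose that the data have $k\ge2$ bounded derivatives. We do not assume that $\phi_{t,e}$ is invertible or, unless stated, that $v$ is finite. Theorems \ref{main}, \ref{uniq} and \ref{sharp} give the following.
\begin{enumerate}
\item In every dimension and for a general nonlinear $f$, \eqref{eq} has a unique bounded strong solution. Its first component is $C^2$ in $x$ at all times, and $Y_t=p(t,X_t)$.
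\item If $k>1+n/2$, this solution is classical in each of three cases: $n=1$; $n=2$ and $v(E)<\infty$; $n$ arbitrary and $f$ affine in $z$ and in the part of $u$ outside a set of finite measure.
\item If $2\le k\le1+n/2$, a bounded classical solution may fail to exist even for $f=0$. If $n\ge3$ and $f$ is nonlinear in $z$, it may fail to exist even for $C^\infty$ data.
\end{enumerate}

Several tools come from earlier work. The composition with an inverse flow is from \cite{Ta,CT}. Interlacing the large jumps to avoid invertibility was used for forward equations by Leahy and Mikulevi\v cius \cite{LM2}. Transported test functions go back to Bally and Matoussi \cite{BM}, and the difference-quotient scheme to Pardoux and Peng \cite{PP}. For linear Brownian equations, the role of $1+n/2$ in the regularity of $\hat q$ can be read off from the Sobolev estimates of \cite{DTZ}. Three ingredients are new, to our knowledge: a selection argument that gives pathwise differentiability without losing a derivative, an $\ell^1$ martingale estimate for the critical dimension $n=2$, and the counterexamples.

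Section 2 fixes the assumptions and collects three lemmas. Section 3 proves an It\^o--Wentzell formula and its converse. Section 4 studies the dependence of \eqref{fb} on the initial point. Section 5 contains the existence and uniqueness theorems, and Section 6 the counterexamples.

\section{Notations and preliminary results}

The letter $B$ denotes a closed ball centred at the origin, and $W^k_a(B)$ is the Sobolev space on its interior. The space $C(\R^n)$ carries the locally uniform topology. Derivatives are measured in operator norm. We put $(w,\eta):=\int w\eta\,dx$ and $\Delta^i_hw(x):=h^{-1}(w(x+h\be_i)-w(x))$. Stopping times are bounded by $T$, and $\Ex_\tau:=\Ex[\,\cdot\,|\F_\tau]$. Constants $C$ are deterministic, while $C(\omega)$ is a.s.\ finite.

An \emph{atom} is a point $(t,e)$ charged by $N$. Two $\mathcal P\otimes\mathcal E$-measurable functions that a.s.\ agree at all atoms agree $dP\,dt\,dv$-a.e. We use the stochastic Fubini theorem for $x$ in a ball and integrands that are a.s.\ square integrable in $(t,x)$, respectively $(t,e,x)$.

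Let $\mathbb H:=\R^n\times\R^l\times\R^{l\times d}\times L^2(v;\R^l)$, with points $\theta=(x,y,z,u)$. The coefficients $b,\sigma,g,f$ are predictable and jointly measurable, and $\varphi$ is $\F_T\otimes\mathcal B(\R^n)$-measurable. For an integer $k\ge2$ we introduce the following conditions.

\medskip\noindent
$\mathbf{(H1)}_k$ The functions $b,\sigma,g$ are $C^k$ in $x$. Their values at $x=0$ and their derivatives of orders $1,\dots,k$ are bounded by a constant $L$ for $b,\sigma$, and by a deterministic $L(e)$ for $g$, where $\int_EL(e)^av(de)<\infty$ for all $a\ge2$.

\smallskip\noindent
$\mathbf{(H2)}_k$ The function $\varphi$ is $C^k$, with $\|\varphi\|_{C^k(\R^n)}\le L$. The generator $f$ is $C^k$ in $\theta\in\mathbb H$ in the Fr\'echet sense, $|f(t,x,0,0,0)|\le L$, and $|D^jf|\le L$ for $1\le j\le k$.

\smallskip\noindent
$\mathbf{(H3)}$ For some set $E_1$ with $v(E_1)<\infty$ and some linear operators $A_1(t),A_2(t)$,
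\[f(t,x,y,z,u)=f_0(t,x,y,u1_{E_1})+A_1(t)z+A_2(t)u.\]

Conditions $\mathbf{(H1)}_2$ and $\mathbf{(H2)}_2$ are always in force, whereas $\mathbf{(H3)}$ is assumed only when stated. The system \eqref{fb} then has a unique solution $\Theta^{\tau,\xi}=(X,Y,Z,U)^{\tau,\xi}$, see \cite{TL,BBP}. Unbounded $\xi$ are handled by localization.

Put $E_0:=E$ if $v(E)<\infty$, and $E_0:=\{L(e)>1/2\}$ otherwise. Thus $v(E_0)<\infty$. For a stopping time $\tau$, let $\tau'$ be the first time after $\tau$ of an atom with $e\in E_0$, or $T$ if there is none. Let $\Phi^\tau_t(x)$ solve the forward equation, started from $x$ at time $\tau$, with $b,g$ replaced by
\[\bar b:=b-\int_{E_0}g\,v(de),\qquad\bar g:=g1_{E\setminus E_0}.\]
Then $X^{\tau,x}=\Phi^\tau(x)$ on $[\tau,\tau')$. Since $|\pat\bar g|\le1/2$, the next lemma is a case of \cite[Theorem 2.1]{LM1}.

\begin{lem}\label{flow}
There is a version of $\Phi=\Phi^\tau$ such that, almost surely, all the maps $\Phi_t$ and $\Phi_{t-}$ are $C^1$-diffeomorphisms of $\R^n$, and $\Phi,\Phi^{-1}$ are c\`adl\`ag with values in $C^1_{\rm loc}$.
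\end{lem}

Hence composition with $\Phi_{t-}^{\pm1}$ is a.s.\ continuous on $L^2_{\rm loc}$, $W^1_{2,\rm loc}$ and $C^1_{\rm loc}$, uniformly in $t$.

\begin{lem}\label{jump}
Let $H$ be an optional process with values in a standard Borel space $S$. There is a $\mathcal P\otimes\mathcal E$-measurable $S$-valued $\pi$ such that a.s.\ $H_t=\pi(t,e)$ at every atom.
\end{lem}
\begin{proof}
We may assume that $S$ is a Borel subset of $[0,1]$, and it suffices to treat $e\in E'$ with $v(E')<\infty$. The process $\int_0^t\int_{E'}H_sN(de\,ds)$ has a continuous compensator. The compensated process is a square integrable martingale, so it equals $\int z\,dW+\iint\pi\,d\tN$ for some predictable $z,\pi$. Compare the jumps, and redefine $\pi$ where it is not in $S$.
\end{proof}

Let $\mathcal G\subset\F$ be a $\sigma$-field. A \emph{$\mathcal G$-sequence with limit $\xi$} is a uniformly bounded sequence of $\mathcal G$-measurable pairs $(\xi_m,h_m)\in\R^n\times(\R\setminus\{0\})$ such that $\xi_m\to\xi$ and $h_m\to0$ a.s.

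\begin{lem}\label{select}
Let $w$ be a $\mathcal G$-measurable random continuous function on $\R^n$. If $\Delta^i_{h_m}w(\xi_m)$ converges in probability for every $i$ and every $\mathcal G$-sequence, then $w\in C^1$ a.s.
\end{lem}
\begin{proof}
Fix $i$ and $B$. Let $o_m$ be the supremum of $1\wedge|\Delta^i_hw(x)-\Delta^i_{h'}w(x)|$ over rational $x\in B$ and rational $0<|h|,|h'|\le1/m$, and let $o:=\lim_m o_m$. Select $\mathcal G$-measurable $(x_m,h_m,h'_m)$ in this countable set at which the expression is at least $o/2$. A bounded sequence of random vectors has a measurable random subsequence that converges a.s.\ \cite[Lemma 2]{KS}, so we may assume that $x_m$ converges. Alternating $(x_m,h_m)$ with $(x_m,h'_m)$ gives a $\mathcal G$-sequence. The hypothesis then forces $o=0$ a.s. Thus the difference quotients converge uniformly on $B$.
\end{proof}

\section{An It\^o--Wentzell formula and its converse}

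\begin{defn}
A triple $(p,q,r)$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $p$ is bounded, adapted and c\`adl\`ag in $C(\R^n)$; almost surely $p(t)\in C^2$ for all $t$, and $\sup_t\|p(t)\|_{C^2(B)}<\infty$ for all $B$;
\item[(ii)] $q$ and $r$ are predictable and jointly measurable, $r$ is bounded and continuous in $x$, and $p(t)-p(t-)=r(t,e)$ at every atom;
\item[(iii)] almost surely, for all $B$,
\[\int_0^T\Big(\|q(t)\|^2_{W^1_2(B)}+\int_{E\setminus E_0}\|r(t,e)\|^2_{W^1_2(B)}v(de)\Big)dt<\infty.\]
\end{enumerate}
It is \emph{regular} if (iii) holds with $C^1(B)$ in place of $W^1_2(B)$.
\end{defn}

Let $\|\cdot\|_B$ be the norm of $L^2(B)$ or, for regular triples, of $C(B)$. For $e\notin E_0$ and $s\in[0,1]$, the map $x\mapsto x+sg(t,e,x)$ is a diffeomorphism with Jacobian at least $2^{-n}$, and it sends $B$ into a fixed ball $B'$. Taylor's formula gives, for a.e.\ $t$,
\begin{equation}\label{tay}
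\begin{aligned}
\|\hat r-r\|_B&\le CL(e)\big(\|p\|_{C^1(B')}+\|\pat r\|_{B'}\big),\\
\|\hat r-r-\pat p\,g\|_B&\le CL(e)^2\|p\|_{C^2(B')}+CL(e)\|\pat r\|_{B'}.
\end{aligned}
\end{equation}
On $E_0$ both $r$ and $\hat r$ are bounded. Therefore $\A(p,q,r)$ is well defined, and
\begin{equation}\label{int}
\int_0^T\Big(\|\A(p,q,r)\|_B^2+\|\hat q\|_B^2+\int_E\|\hat r\|_B^2\,v(de)\Big)dt<\infty\quad\text{a.s.}
\end{equation}

\begin{lem}\label{IW}
Let $(p,q,r)$ be admissible, and let $F$ be a progressive field with $\int_0^T\|F\|^2_{L^2(B)}dt<\infty$ a.s.\ for all $B$. On $(\tau,\tau']$ consider the identities
\begin{align}
dp(t,x)&=-[\A(p,q,r)+F](t,x)dt+q(t,x)dW_t+\int_Er(t,e,x)\tN(de\,dt),\label{E}\\
d[p(t,X_t)]&=-F(t,X_t)dt+\hat q(t,X_{t-})dW_t+\int_E\hat r(t,e,X_{t-})\tN(de\,dt).\label{L}
\end{align}
\begin{enumerate}
\item[(a)] \eqref{E} holds for a.e.\ $x$ if and only if \eqref{L} holds with $X=X^{\tau,x}$ for a.e.\ $x$.
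\item[(b)] Suppose that the triple is regular, $F$ is continuous in $x$, and $\int_0^T\|F\|^2_{C(B)}dt<\infty$ a.s.\ for all $B$. If \eqref{E} holds for a.e.\ $x$, then it holds for every $x$, and \eqref{L} holds for every $X^{\tau,\xi}$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: removal of the large jumps.} Replace $(b,g,F)$ by $(\bar b,\bar g,F+\int_{E_0}(\hat r-r)\,dv)$. This does not change \eqref{E}, and the new $\hat r$ equals $r$ on $E_0$. On $(\tau,\tau')$ it does not change either side of \eqref{L}. At the time of an atom in $E_0$, the two sides of \eqref{L} have equal jumps by (ii), both before and after the replacement. So we may assume that $g=0$ on $E_0$ and $X=\Phi:=\Phi^\tau$.

\emph{Step 2: \eqref{E} implies \eqref{L}.} We mollify, as in \cite{Kr} and \cite[Lemma 3.1]{CT}. Let $G:=-\A(p,q,r)-F$, and let the subscript $\eps$ denote convolution with a standard mollifier $\rho_\eps$. Apply the product rule to $p(t,y)\rho_\eps(\Phi_t-y)$ and integrate in $y$, stopping $\Phi$ when it leaves a ball. This gives
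\[dp_\eps(t,\Phi_t)=[G_\eps+\A(p_\eps,q_\eps,r_\eps)](t,\Phi_t)dt+\widehat{q_\eps}(t,\Phi_{t-})dW_t+\int_E\widehat{r_\eps}(t,e,\Phi_{t-})\tN(de\,dt),\]
where the hats are formed from $(p_\eps,q_\eps,r_\eps)$. For each $t$ we have $p_\eps(t)\to p(t)$ in $C^2(B)$, boundedly in $t$. Also $q_\eps\to q$ and $r_\eps\to r$ in the norms of (iii), and $r_\eps\to r$ boundedly and locally uniformly on $E_0$. By linearity and \eqref{tay}, the three integrands converge a.s.\ to $-F,\hat q,\hat r$ in the norms of \eqref{int}.

By Lemma \ref{flow}, the same holds in local $L^2$ norms after composition with $\Phi_{t-}$. Along a subsequence, for a.e.\ $x$, the composed integrands therefore converge a.s.\ in $L^2(dt)$, respectively $L^2(dt\,dv)$. The stochastic integrals converge in probability, and \eqref{L} follows.

In case (b) the convergence is in the norms $C(B)$, so the argument applies to every initial point $\xi$. Moreover, by \eqref{tay} and dominated convergence, every term of \eqref{E} is continuous in probability with respect to $x$. Hence \eqref{E} extends to all $x$.

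\emph{Step 3: \eqref{L} implies \eqref{E}.} For a scalar function $\eta$ put
\[\Phi_t^\sharp\eta:=(\eta\circ\Phi_t)\det\pat\Phi_t,\qquad\mathcal D_\mu\eta:=\dv(\eta\sigma^\mu),\qquad\mathcal T_e\eta:=(\eta\circ\phi_{t,e})\det\pat\phi_{t,e}.\]
Both determinants are positive, so $(w\circ\Phi_t,\Phi^\sharp_t\eta)=(w,\eta)$ and $(w\circ\phi_{t,e},\mathcal T_e\eta)=(w,\eta)$. Let $\eta\in C_c^\infty$. For a $C^2$ vector field $w$, the expansion of $\eta(x+sw)\det(I+s\,\pat w)$ at $s=0$ is
\[\eta+s\dv(\eta w)+\tfrac{s^2}2\dv\big(w\dv(\eta w)-\eta\,\pat w\,w\big)+O(s^3).\]
It\^o's formula for the pair $(\Phi,\pat\Phi)$ therefore gives
\[d\Phi_t^\sharp\eta=\Phi^\sharp_t(\mathcal G\eta)dt+\Phi_t^\sharp(\mathcal D_\mu\eta)dW^\mu_t+\int_E\Phi^\sharp_{t-}(\mathcal T_e\eta-\eta)\tN(de\,dt),\]
where
\[\mathcal G\eta:=\dv(\eta b)+\tfrac12\dv(\sigma^\mu\mathcal D_\mu\eta-\eta\,\pat\sigma^\mu\sigma^\mu)+\int_E\big(\mathcal T_e\eta-\eta-\dv(\eta g)\big)v(de).\]
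The functions $\mathcal T_e\eta$ are supported in a fixed ball $B'$, and the two integrands over $E$ are $O(L(e))$ and $O(L(e)^2)$, respectively.

Apply the product rule to $p(t,\Phi_t(x))\,\Phi^\sharp_t\eta(x)$, using \eqref{L}, and integrate in $x$. After stopping when $\Phi_t^{-1}(B')$ leaves a large ball, Fubini's theorem is justified by \eqref{int}. Changing variables, we get
\begin{align*}
d(p,\eta)={}&\Big[-(F,\eta)+(p,\mathcal G\eta)+(\hat q^\mu,\mathcal D_\mu\eta)+\int_E(\hat r,\mathcal T_e\eta-\eta)v(de)\Big]dt\\
&+\big[(\hat q^\mu,\eta)+(p,\mathcal D_\mu\eta)\big]dW^\mu_t+\int_E\big[(p+\hat r,\mathcal T_e\eta)-(p,\eta)\big]\tN(de\,dt),
\end{align*}
with $p=p(t-)$ on the right. Since $p+\hat r=(p+r)\circ\phi_{t,e}$, we have $(p+\hat r,\mathcal T_e\eta)=(p+r,\eta)$. The martingale integrands are thus $(q^\mu,\eta)$ and $(r,\eta)$. The terms of the drift that involve $E$ add up to $-\int_E(\hat r-r-\pat p\,g,\eta)\,dv$. After integration by parts, the terms that involve $b,\sigma$ add up to
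\[-\big(\pat p\,b+\pat q^\mu\sigma^\mu+\tfrac12\pat^2p(\sigma^\mu,\sigma^\mu),\eta\big).\]
So \eqref{E} holds when paired with $\eta$. Taking $\eta$ in a countable dense set and using Fubini's theorem again, we obtain \eqref{E} for a.e.\ $x$.
\end{proof}

\section{BSDEs with jumps}

\subsection{Differentiability in the initial point}

Fix $\tau$. For $\Theta=(X,Y,Z,U)$ on $[\tau,T]$ put
\[\nm\Theta:=\sup_t|X_t|+\sup_t|Y_t|+\Big(\int_\tau^T\big(|Z_t|^2+\|U_t\|^2_{L^2(v)}\big)dt\Big)^{1/2},\]
and use the same notation when $X$ is absent. Let $\mathbb B$ be the space of those $\Theta$ for which $\nm\Theta$ has all moments and $Y_t-Y_{t-}=U_t(e)$ at every atom. Convergence in $\mathbb B$ means convergence of $\nm\cdot$ in every $L^a(\Omega)$.

\begin{lem}\label{apr}
Let $(Y,Z,U)$ be the square integrable solution of a BSDE with a uniformly Lipschitz generator $F(t,y,z,u)$. Put $\zeta:=|Y_T|+\int_\tau^T|F(t,0,0,0)|dt$. Then
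\begin{equation}\label{bs}
\Ex_\tau\nm{(Y,Z,U)}^a\le C_a\Ex_\tau\zeta^a,\qquad a\ge2.
\end{equation}
\end{lem}
\begin{proof}
For $a=2$, apply It\^o's formula to $e^{ct}|Y_t|^2$ with $c$ large, and use the BDG inequality and $2\int|Y||F(t,0,0,0)|dt\le\eps\sup|Y|^2+\zeta^2/\eps$. The same calculation from a stopping time $\varsigma\ge\tau$ gives
\[|Y_\varsigma|^2+\Ex_\varsigma\int_\varsigma^T(|Z|^2+\|U\|^2)dt\le C\Ex_\varsigma\zeta^2.\]
For $a>2$, Doob's inequality now bounds $\sup|Y|$, and Garsia's lemma \cite[VI.99]{DM} bounds the integral.
\end{proof}

By truncation, \eqref{bs} also gives existence whenever $\zeta\in L^2$. For forward equations we use the following consequence of Kunita's inequality \cite{Ku} and Gronwall's lemma. Consider a linear equation whose drift, diffusion and jump coefficients are bounded by $L,L,L(e)$, with free terms $\beta_1,\beta_2,\beta_3$. Then
\begin{equation}\label{fs}
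\Ex_\tau\sup_t|X_t|^a\le C_a|X_\tau|^a+C_a\Ex_\tau\int_\tau^T\big(|\beta_1|^a+|\beta_2|^a+\|\beta_3\|^a_{L^2(v)}+\|\beta_3\|^a_{L^a(v)}\big)dt.
\end{equation}

For bounded $\xi$ write $\Theta^\xi_0=\Theta^\xi:=\Theta^{\tau,\xi}$. For a multi-index $\gamma\neq0$, let $\Theta^\xi_\gamma$ solve the linear system obtained by formally applying $\pat^\gamma$ to \eqref{fb} with respect to the initial point.

\begin{thm}\label{diff}
Assume $\mathbf{(H1)}_k$, $\mathbf{(H2)}_k$, and either $k=2$ or $\mathbf{(H3)}$.
\begin{enumerate}
\item[(a)] For $a\ge2$ and $1\le|\gamma|\le k$, we have $\Ex_\tau\nm{\Theta^\xi-\Theta^{\xi'}}^a\le C_a|\xi-\xi'|^a$ and $\Ex_\tau\nm{\Theta^\xi_\gamma}^a\le C_a$, with $C_a$ independent of $\tau,\xi,\xi'$.
\item[(b)] For every $\F_\tau$-sequence with limit $\xi$, the following limits hold in $\mathbb B$:
\[\Theta^{\xi_m}_\gamma\to\Theta^\xi_\gamma\quad(|\gamma|\le k),\qquad h_m^{-1}\big(\Theta_\gamma^{\xi_m+h_m\be_i}-\Theta_\gamma^{\xi_m}\big)\to\Theta^\xi_{\gamma+\be_i}\quad(|\gamma|<k).\]
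\end{enumerate}
In particular, $x\mapsto\Theta^{\tau,x}$ is a $C^k$ map into $\mathbb B$. For $X$ and $\varphi(X_T)$ alone, the conclusions hold for every $k$ without $\mathbf{(H3)}$.
\end{thm}

\begin{proof}
\emph{Step 1: products.} Let $S^m$ be uniformly bounded random $j$-linear maps on $\mathbb H$ that converge to $S$ in $dP\,dt$-measure, and let $\Theta^{m,i}\to\Theta^i$ in $\mathbb B$. Suppose that $j\le2$, or that the maps depend only on the components $(x,y,u1_{E_1})$ of their arguments. We claim that
\begin{equation}\label{prod}
\int_\tau^T\big|S^m[\Theta^{m,1},\dots,\Theta^{m,j}]-S[\Theta^1,\dots,\Theta^j]\big|dt\to0\quad\text{in every }L^a(\Omega),
\end{equation}
and that the conditional moments of $\int|S[\Theta^1,\dots,\Theta^j]|dt$ are bounded in terms of those of the $\nm{\Theta^i}$. For $j\le2$ this follows from the Cauchy--Schwarz inequality in $t$, H\"older's inequality in $\omega$, and dominated convergence. In the second case we use H\"older's inequality in $(t,\omega)$. This is possible because $U$ gives the jumps of $Y$, so that
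\[\Ex_\tau\int_\tau^T\|U_t1_{E_1}\|^a_{L^2(v)}dt\le C\Ex_\tau\int_\tau^T\!\!\int_{E_1}|U_t(e)|^aN(de\,dt)\le C\big(\Ex_\tau\sup_t|Y_t|^{2a}\big)^{1/2}.\]
Under our hypotheses, the claim applies to $D^jf$ for every $j\le k$.

The case $j=1$ and \eqref{bs} yield a stability statement. Suppose that the coefficients of linear BSDEs converge boundedly in measure, the terminal values converge in every $L^a$, and the free terms converge as in \eqref{prod}. Then the solutions converge in $\mathbb B$.

\emph{Step 2: induction.} We give the argument for the backward equation. For the forward equation and for $\varphi(X_T)$ it is the same, with \eqref{fs} in place of \eqref{bs}. No restriction on $j$ is needed there, since each factor is bounded by its supremum in $t$ and the derivatives of $g$ are dominated by $L(e)$.

Write $\Theta=\Theta^\xi$ and $\Theta'=\Theta^{\xi'}$. Their difference solves a linear system with the bounded coefficient $\int_0^1Df(\Theta+s(\Theta'-\Theta))ds$. This gives the first bound in (a), and continuity for $\gamma=0$. For $\gamma\ne0$ the generator of the equation for $\Theta_\gamma$ is $Df(\Theta)\Theta_\gamma$ plus finitely many terms
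\[D^jf(\Theta)[\Theta_{\gamma_1},\dots,\Theta_{\gamma_j}],\qquad2\le j\le|\gamma|,\quad\gamma_1+\dots+\gamma_j=\gamma,\quad\gamma_i\neq0.\]
Step 1 and induction on $|\gamma|$ give existence, the second bound in (a), and the first limit in (b).

For the second limit, let $\Theta,\Theta'$ correspond to $\xi_m,\xi_m+h_m\be_i$, and write $\delta\Theta_\gamma:=(\Theta'_\gamma-\Theta_\gamma)/h_m$. Since $h_m$ is $\F_\tau$-measurable, it commutes with the stochastic integrals, and the conditional estimates apply after localizing on $\{|h_m|>\eps\}$. For $\gamma=0$, the limit follows from the linear system just mentioned and stability. For $\gamma\ne0$, the quotient of each term of the generator telescopes into
\[\int_0^1D^{j+1}f(\Theta+s(\Theta'-\Theta))ds\,[\delta\Theta_0,\Theta'_{\gamma_1},\dots,\Theta'_{\gamma_j}]\]
and $j$ terms in which $D^jf(\Theta)$ acts on one quotient $\delta\Theta_{\gamma_i}$ and $j-1$ factors of the form $\Theta_{\gamma_{i'}}$ or $\Theta'_{\gamma_{i'}}$. Here $j+1\le k$. Apart from $Df(\Theta)\delta\Theta_\gamma$, these terms contain only quotients of lower order. By induction and \eqref{prod}, their sum converges to the free term of the equation for $\Theta^\xi_{\gamma+\be_i}$. Stability completes the proof.
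\end{proof}

By (a) and Kolmogorov's criterion, we may choose $(X,Y)^{\tau,x}$ continuous in $x$, uniformly in $t$. Substituting $x=\xi$ then gives $(X,Y)^{\tau,\xi}$, as one sees by approximating $\xi$ by simple variables. A $C^k$ map from $B$ into a space $L^2(\mathfrak m)$ belongs to $W^k_2(B;L^2(\mathfrak m))=L^2(\mathfrak m;W^k_2(B))$. Hence $Z,U$ have jointly measurable predictable versions with
\begin{equation}\label{sob}
\Ex\int_\tau^T\Big(\|Z^{\tau,\cdot}_t\|^2_{W^k_2(B)}+\int_E\|U^{\tau,\cdot}_t(e)\|^2_{W^k_2(B)}v(de)\Big)dt<\infty.
\end{equation}

\subsection{The critical dimension}

Without $\mathbf{(H3)}$ we have \eqref{sob} only for $k=2$. When $n=2$, the embedding of $W^2_2$ into $C^1$ just fails. The next theorem closes this gap.

\begin{thm}\label{two}
Let $n=2$ and $v(E)<\infty$, and assume $\mathbf{(H1)}_3$ and $\mathbf{(H2)}_3$. Then for every $\tau$ and $B$,
\[\int_\tau^{\tau'}\|Z^{\tau,\cdot}_t\|^2_{C^1(B)}dt<\infty\quad\text{a.s.}\]
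\end{thm}

\begin{proof}
Write $\Theta(x)=\Theta^{\tau,x}$. Let $B_1,B_2$ be obtained by enlarging the radius of $B$ by $1$ and $2$. Lebesgue norms in $x$ are taken on $B_1$ unless indicated. Put $K_t:=\|\pat\Theta_t\|_{W^1_2(B_2;\mathbb H)}$. By Theorem \ref{diff} with $k=2$, $\int K_t^2dt$ has all moments. Sobolev's inequality gives $\|\pat\Theta_t\|_{L^a(B_2)}\le C_aK_t$ for all $a<\infty$.

Let $\rho$ be an even smooth probability density supported in the unit ball. For $j\ge0$ put $\rho_j:=4^j\rho(2^j\cdot)$ and $\psi_j:=\rho_{j+1}-\rho_j$, so that $\psi_j$ annihilates affine functions. Fix $i$, let $V:=\pat_i\Theta$, and set
\[(y^j,z^j,u^j):=2^j\psi_j*(\pat_iY,\pat_iZ,\pat_iU).\]
For each $x$, this triple solves the BSDE with generator $f_yy+f_zz+f_uu+\beta^j$ and terminal value $\alpha^j$. Here the derivatives of $f$ are evaluated at $\Theta_t(x)$, and
\begin{gather*}
\alpha^j:=2^j\psi_j*\pat_i[\varphi(X_T)],\qquad\beta^j:=2^jf_x\,\psi_j*\pat_iX+2^jc^j,\\
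c^j(x):=\int\psi_j(h)\big[Df(\Theta(x+h))-Df(\Theta(x))\big]V(x+h)\,dh.
\end{gather*}

\emph{Step 1: the data are summable in $j$.} Fix $(t,\omega)$ and $|h|\le1$. Interpolation between $L^2$ and $L^{14}$ gives $\|\pat\Theta(\cdot+h)-\pat\Theta\|_{L^8}\le C|h|^{1/8}K$. Consequently
\[\|\Theta(\cdot+h)-\Theta-\pat\Theta\,h\|_{L^8}\le C|h|^{9/8}K,\qquad\|\Theta(\cdot+h)-\Theta\|_{L^8}\le C|h|K.\]
In $c^j$ replace $V(x+h)$ by $V(x)$, and then $\Theta(x+h)$ by $\Theta(x)+\pat\Theta(x)h$. The error is at most $C2^{-9j/8}K^2$ in $L^4$. Since $Df$ and $D^3f$ are bounded and $\psi_j$ annihilates affine functions, what remains is pointwise at most $C\min(|\pat\Theta|,4^{-j}|\pat\Theta|^3)$. Hence
\[\sum_j2^j\|c^j\|_{L^4}\le CK^2+C\sum_j\min(2^jK,2^{-j}K^3)\le CK^2.\]
Also $2^j\|\psi_j*w\|_{L^4}\le C2^{-j}\|w\|_{W^2_4(B_2)}$. We apply this to $\pat_iX_t$ and $\pat_i[\varphi(X_T)]$, using the last assertion of Theorem \ref{diff} with $k=3$. We obtain
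\begin{equation}\label{R}
\sum_jR_j\in L^4(\Omega),\qquad R_j:=\|\alpha^j\|_{L^4}+\int_\tau^T\|\beta^j_t\|_{L^4}dt.
\end{equation}

\emph{Step 2: reduction to martingales.} Identify $f_u$ with a matrix-valued kernel in $L^2(v)$. Let $\Gamma(x)$ solve
\[d\Gamma_t=\Gamma_{t-}\Big(f_y\,dt+f_{z^\mu}dW^\mu_t+\int_Ef_u(e)\tN(de\,dt)\Big),\qquad\Gamma_\tau=I,\]
and put $G(x):=\sup_t|\Gamma_t(x)|$. Then $\Ex G(x)^2\le C$. To estimate $\Gamma(x)-\Gamma(x')$, use Lenglart's inequality $\Ex\sup|M|^{4/3}\le C\Ex\langle M\rangle^{2/3}$ on finitely many short time intervals, on each of which the linear term can be absorbed. This gives
\[\big\|\sup_t|\Gamma_t(x)-\Gamma_t(x')|\big\|_{L^{4/3}(\Omega)}\le C\big\|G(x')\nm{\Theta(x)-\Theta(x')}\big\|_{L^{4/3}(\Omega)}\le C|x-x'|.\]
So $G\in L^{4/3}(\Omega;W^1_{4/3}(B_1))\subset L^{4/3}(\Omega;L^4(B_1))$.

On $[\tau,\tau')$ there are no atoms, because $E_0=E$. There $\Gamma$ coincides with the solution of the continuous equation in which $\int f_u\,d\tN$ is replaced by $-\int f_u\,dv\,dt$. That solution and its inverse satisfy linear It\^o equations with bounded coefficients, which are Lipschitz in $x$ in every $L^a(\Omega;L^2(dt))$. By Kolmogorov's criterion,
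\begin{equation}\label{Gam}
|\Gamma_t(x)|+|\Gamma_t(x)^{-1}|\le C(\omega),\qquad\tau\le t<\tau',\ x\in B_1.
\end{equation}

By the product rule, $M^j_t:=\Gamma_ty^j_t+\int_\tau^t\Gamma_s\beta^j_s\,ds$ is a local martingale for each $x$, with Brownian integrands
\[m^{j\mu}:=\Gamma_{-}(z^{j\mu}+f_{z^\mu}y^j).\]
It is dominated by $G(\sup|y^j|+\int|\beta^j|dt)\in L^1(\Omega)$, so it is a martingale. Let $H:=L^2(B_1;\R^l)$. We have $\|M^j_T\|_H\le\|G\|_{L^4}R_j$. By \eqref{R} and H\"older's inequality, the $M^j$ are $H$-valued martingales with
\begin{equation}\label{l1}
\sum_j\Ex\|M^j_T\|_H<\infty.
\end{equation}

\emph{Step 3: splitting off the radial part.} Put
\[\lambda_j:=(\|M^j\|_H^2+2^{-j/2})^{1/2},\qquad\kappa^{j\mu}:=\lambda_j^{-2}\langle M^j,m^{j\mu}\rangle_H,\qquad\tilde m^{j\mu}:=m^{j\mu}-\kappa^{j\mu}M^j.\]
The function of $M^j$ that defines $\lambda_j$ is convex. Its second derivative in a direction $m=m^{j\mu}$ is
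\[\lambda_j^{-1}\big(\|m\|_H^2-\lambda_j^{-2}\langle M^j,m\rangle_H^2\big)\ge\lambda_j^{-1}\|\tilde m^{j\mu}\|_H^2.\]
Apply It\^o's formula in $H$ \cite{Me} on $[\tau,\tau']$. The jump correction is nonnegative and $\lambda_j$ is a submartingale, so localization gives
\[\Ex\int_\tau^{\tau'}\lambda_j^{-1}\|\tilde m^{j\mu}\|_H^2dt\le2\Ex\lambda_j(T).\]
The right side is summable by \eqref{l1}. Also $\sum_j\lambda_j(t)\le\Ex_t\sum_j\lambda_j(T)\le C(\omega)$ for all $t$. The Cauchy--Schwarz inequality in $j$ therefore yields
\begin{equation}\label{ang}
\int_\tau^{\tau'}\Big(\sum_j\|\tilde m^{j\mu}_t\|_H\Big)^2dt<\infty\quad\text{a.s.}
\end{equation}

\emph{Step 4: summation.} On $[\tau,\tau')$ we have
\[z^{j\mu}=\Gamma^{-1}\tilde m^{j\mu}+w^{j\mu},\qquad w^{j\mu}:=\kappa^{j\mu}\Gamma^{-1}M^j-f_{z^\mu}y^j.\]
Since $\int\psi_j=0$, we have $\|y^j_t\|_{L^2}+\|z^j_t\|_{L^2}\le CK_t$ and $\|y^j_t\|_{L^4}\le C\|\pat^2Y_t\|_{L^4(B_2)}\le C(\omega)$. Together with \eqref{R} and \eqref{Gam}, this gives
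\[|\kappa^{j\mu}_t|\le C(\omega)2^{j/4}K_t,\qquad\|M^j_t\|_{L^4}\le C(\omega),\qquad\|w^{j\mu}_t\|_{L^4}\le C(\omega)(1+2^{j/4}K_t).\]
Finally, the identity $\rho_{j+1}*\rho_{j+1}-\rho_j*\rho_j=(\rho_{j+1}+\rho_j)*\psi_j$ shows that, in $L^2(B)$,
\[\pat_iZ^\mu=\rho_0*\rho_0*\pat_iZ^\mu+\sum_j2^{-j}(\rho_{j+1}+\rho_j)*z^{j\mu}.\]
We have $\|\rho_j\|_{L^2}=C2^j$ and $\|\rho_j\|_{L^{4/3}}=C2^{j/2}$. So the $j$-th term is continuous, and its norm in $C(B)$ is at most
\[C(\omega)\big(\|\tilde m^{j\mu}_t\|_H+2^{-j/2}+2^{-j/4}K_t\big).\]
By \eqref{ang}, the sum of these bounds belongs to $L^2(\tau,\tau')$ a.s. This proves the theorem.
\end{proof}

\section{Classical solutions to BSIPDEs}

\begin{defn}
A \emph{strong solution} of \eqref{eq} is an admissible triple such that, for a.e.\ $x$, \eqref{eq} holds a.s.\ on $[0,T]$. A \emph{classical solution} is a regular triple for which this holds for every $x$.
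\end{defn}

For a classical solution, all terms other than the stochastic integrals are continuous in $x$. So the martingale part has a version for which the equation holds for all $(t,x)$ outside one null set. When $v(E)<\infty$, our classical solutions are those of \cite[Definition 5.1]{CT} with bounded $p$. Indeed, the jump identity in (ii) and the boundedness of $r$ then follow from the equation.

\begin{thm}\label{main}
Assume $\mathbf{(H1)}_k$ and $\mathbf{(H2)}_k$ for some $k\ge2$.
\begin{enumerate}
\item[(a)] Equation \eqref{eq} has a strong solution with $\sup_t\|p(t)\|_{C^2(\R^n)}\le C$ a.s. For all $\tau$ and $\xi$,
\begin{equation}\label{FK}
Y^{\tau,\xi}_t=p(t,X^{\tau,\xi}_t),\qquad U^{\tau,\xi}_t(e)=\hat r(t,e,X^{\tau,\xi}_{t-}).
\end{equation}
Under $\mathbf{(H3)}$, a.s.\ $p(t)\in C^k$ for all $t$, and $\sup_t\|p(t)\|_{C^k(\R^n)}\le C$.
\item[(b)] Suppose that $k>1+n/2$ and that one of the following holds:
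\begin{center}
{\rm(1)} $n=1$;\qquad{\rm(2)} $n=2$ and $v(E)<\infty$;\qquad{\rm(3)} $\mathbf{(H3)}$.
\end{center}
Then the solution is classical, and $Z^{\tau,\xi}_t=\hat q(t,X^{\tau,\xi}_{t-})$ for all $\tau$ and $\xi$.
\end{enumerate}
The identities for $Z$ and $U$ hold $dP\,dt$-a.e.\ and $dP\,dt\,dv$-a.e., respectively.
\end{thm}

\begin{proof}
Let $k':=k$ if $\mathbf{(H3)}$ holds, and $k':=2$ otherwise. Theorem \ref{diff} and \eqref{sob} apply with $k'$.

\emph{Step 1: construction of $p$.} Put $\tau_0:=0$, $\tau_{j+1}:=\tau_j'$ and $\Phi^j:=\Phi^{\tau_j}$. Almost surely $\tau_j=T$ for large $j$. Define $p(T):=\varphi$ and
\[p(t,\Phi^j_t(y)):=Y^{\tau_j,y}_t,\qquad\tau_j\le t<\tau_{j+1},\ y\in\R^n.\]
By Lemma \ref{flow}, $p$ is adapted and c\`adl\`ag in $C(\R^n)$. Let $\tau$ be a stopping time. On $\{\tau_j\le\tau<\tau_{j+1}\}$, uniqueness for \eqref{fb} gives
\[Y^{\tau_j,y}_\tau=Y^{\tau,x}_\tau\big|_{x=\Phi^j_\tau(y)}\]
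for each $y$, and hence for all $y$ simultaneously by continuity. Since $\Phi^j_\tau$ is onto,
\begin{equation}\label{diag}
p(\tau,\cdot)=Y^{\tau,\cdot}_\tau\quad\text{a.s.}
\end{equation}
Apply this at the times $t\vee\tau$ and use uniqueness again. By right continuity, the first identity in \eqref{FK} follows.

\emph{Step 2: regularity of $p$.} By \eqref{diag} and \eqref{bs}, $|p(\tau,\cdot)|\le C$. Suppose that $|\gamma|<k'$, that $w:=\pat^\gamma p(\tau,\cdot)$ exists and is continuous, and that $w(\xi)$ is the value at $\tau$ of the $Y$-component of $\Theta^\xi_\gamma$ for all bounded $\xi$. This is true for $\gamma=0$. Theorem \ref{diff}(b) verifies the hypothesis of Lemma \ref{select} with $\mathcal G=\F_\tau$. So $w\in C^1$ a.s., and $\pat_iw$ has the same representation with $\gamma+\be_i$. By induction and Theorem \ref{diff}(a), almost surely
\[p(\tau,\cdot)\in S:=\{w\in C^{k'}:\|w\|_{C^{k'}(\R^n)}\le C\},\]
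with $C$ independent of $\tau$. The set $S$ is Borel in $C(\R^n)$, and $p$ is optional. By the optional section theorem \cite[IV.84]{DM}, a.s.\ $p(t)\in S$ for all $t$.

\emph{Step 3: construction of $r$ and $q$.} Lemma \ref{jump} gives an $S$-valued $\pi$ with $p(t)=\pi(t,e)$ at every atom. Set $r(t,e):=\pi(t,e)-p(t-)$. Then (ii) holds for $r$. At an atom, the jump of $Y^{\tau,\xi}=p(\cdot,X^{\tau,\xi})$ equals both $U^{\tau,\xi}_t(e)$ and $\hat r(t,e,X^{\tau,\xi}_{t-})$. This proves the second identity in \eqref{FK}. Define $\hat q$, and thereby $q$, by
\begin{equation}\label{qdef}
\hat q(t,\Phi^j_{t-}(y)):=Z^{\tau_j,y}_t,\qquad\tau_j<t\le\tau_{j+1}.
\end{equation}
On the same interval, $\hat r(t,e,\Phi^j_{t-}(y))=U^{\tau_j,y}_t(e)$. By \eqref{sob} and Lemma \ref{flow}, the pair $(\hat q,\hat r)$ satisfies (iii). Since $p$ and $\pi$ are bounded in $C^2$, for a.e.\ $t$ and all $e\notin E_0$ we have
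\begin{equation}\label{hat}
\|\hat q-q\|_{C^1(B)}\le C,\qquad\|\hat r-r\|_{C^1(B)}=\|\pi\circ\phi_{t,e}-\pi\|_{C^1(B)}\le CL(e).
\end{equation}
Hence $(p,q,r)$ is admissible.

\emph{Step 4: the equation.} Put $F:=f(t,x,p,\hat q,\hat r)$. By \eqref{int} it satisfies the hypothesis of Lemma \ref{IW}. In view of \eqref{FK} and \eqref{qdef}, the BSDE for $Y^{\tau_j,x}$ is exactly \eqref{L} on $(\tau_j,\tau_{j+1}]$, for a.e.\ $x$. Lemma \ref{IW}(a) gives \eqref{E} on each of these intervals. This proves (a).

\emph{Step 5: classical solutions.} In cases (1) and (3) we have $k'>1+n/2$, so $W^{k'}_2(B)\subset C^1(B)$. By \eqref{sob}, Lemma \ref{flow} and \eqref{hat}, the triple is regular. In case (2) we have $k\ge3$ and $E_0=E$, so only $q$ needs attention, and we use Theorem \ref{two} instead of \eqref{sob}.

For a regular triple, $F$ is continuous in $x$ by dominated convergence, and $\int\|F\|^2_{C(B)}dt<\infty$ by \eqref{int}. By Lemma \ref{IW}(b), \eqref{eq} holds for every $x$. The same lemma, applied on $(\tau,\tau']$ and the succeeding intervals, gives \eqref{L} along $X^{\tau,\xi}$. Comparing Brownian parts identifies $Z^{\tau,\xi}$.
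\end{proof}

\begin{thm}\label{uniq}
Under $\mathbf{(H1)}_2$ and $\mathbf{(H2)}_2$, the strong solution of \eqref{eq} is unique.
\end{thm}

\begin{proof}
Let $(p,q,r)$ be the solution above and $(\tilde p,\tilde q,\tilde r)$ another one. The function
\[\delta(s):=\operatorname*{ess\,sup}_\omega\ \sup_{t\ge s,\,x}|\tilde p(t,x)-p(t,x)|\]
is bounded and nonincreasing. Fix $s$ and take $\tau=s$. By Lemma \ref{IW}(a), for a.e.\ $x$ the process $\tilde p(t,X^{s,x}_t)$ solves the backward equation in \eqref{fb} on $[s,\tau']$, with terminal value $\tilde p(\tau',X^{s,x}_{\tau'})$. It is bounded, so It\^o's formula for its square shows, after localization, that its martingale integrands are square integrable. Now \eqref{bs} gives
\[|\tilde p(s,x)-p(s,x)|^2\le C\Ex_s\big[\delta(\tau'-)^21_{\{\tau'<T\}}\big]\le Cv(E_0)\int_s^T\delta(t)^2dt.\]
Here we used that $\tilde p(T)=p(T)$, and that the conditional density of $\tau'$ on $(s,T)$ is at most $v(E_0)$. By continuity in $x$ and right continuity in $s$, we get $\delta(s)^2\le C\int_s^T\delta^2dt$. So $\delta=0$. Uniqueness of the semimartingale decomposition then gives $\tilde q=q$ and $\tilde r=r$ a.e.
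\end{proof}

\begin{rem}
The hypotheses of \cite[Theorem 5.2]{CT} imply $\mathbf{(H1)}_k$ and $\mathbf{(H2)}_k$ for some $k>3+n/2$, and $\mathbf{(H3)}$ with $E_1=\emptyset$. That theorem is therefore contained in case (3). Some growth restriction is needed for uniqueness, as Tychonoff's solution of the heat equation shows; we have used boundedness.
\end{rem}

\section{Counterexamples}

In this section there are no jumps, $d=1$, $b=0$ and $\sigma=\be_1$. The equation reads
\begin{equation}\label{model}
dp=-\big[\tfrac12\pat_1^2p+\pat_1q+f(t,q+\pat_1p)\big]dt+q\,dW_t.
\end{equation}
We shall show that the term $\pat_1q$ can be discontinuous.

Let $\mathbb T^n=(\R/2\pi\mathbb Z)^n$ carry its normalized measure. For a bounded $\F_1$-measurable $\xi$ with values in $C^2(\mathbb T^n)$, let $Z^\xi\in L^2(\Omega\times[0,1];W^2_2(\mathbb T^n))$ be defined by $\xi=\Ex\xi+\int_0^1Z^\xi_t\,dW_t$.

\begin{lem}\label{bad}
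Let $s$ be an integer with $2\le s\le1+n/2$, or let $s=9/4$ and $n\ge3$. There is $\xi\in L^\infty(\F_1;C^s(\mathbb T^n))$ such that $\pat_1Z^\xi_t$ has no continuous representative, for $(t,\omega)$ in a set of positive measure.
\end{lem}

\begin{proof}
Put $k:=\lfloor s\rfloor$ and $\Lambda:=(1-\Delta)^{1/2}$. Let $F_m$ be the product Fej\'er kernel of degree $m$, and let $s_m:=\|\Lambda^{-k}\pat_1F_m\|_{L^2}$. Then
\[s_m^2\ge c\sum_{j\in\mathbb Z^n,\ |j|_\infty\le m/2}j_1^2(1+|j|^2)^{-k}.\]
This tends to infinity because $2k-2\le n$. In the second case it is at least $cm$ for $m\ge2$. In both cases $m^{s-k}/s_m\to0$.

Let $\chi:[0,1]\to\mathbb T^n$ be a measure-preserving Borel map, and define
\[w(x):=\int_0^1\pat_1F_m(\chi(t)-x)\,dW_t,\qquad\|w\|_*:=\sup\{(w,\zeta):\|\zeta\|_{C^k}\le1\}.\]
For each $x$, the variable $\Lambda^{-k}w(x)$ is centred Gaussian with variance $s_m^2$. By the Hahn--Banach and Riesz theorems, $w=\sum_{|\gamma|\le k}\pat^\gamma\nu_\gamma$ with measures $\nu_\gamma$ of total variation at most $\|w\|_*$. The operators $\Lambda^{-k}\pat^\gamma$ are of weak type $(1,1)$ by the Mikhlin--H\"ormander theorem. Applying this to the Fej\'er means of the $\nu_\gamma$ and passing to the limit, we get
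\[s_m\operatorname{meas}\{|\Lambda^{-k}w|>s_m\}\le C\|w\|_*.\]
Taking expectations gives $\Ex\|w\|_*\ge cs_m$. (For $n=k=2$ this is a white-noise form of the lower bound of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}.)

Choose an $\F_1$-measurable $\zeta$, from a countable dense subset of the unit ball of $C^k$, with $(w,\zeta)\ge\|w\|_*/2$. Set $\xi_m:=F_m*\zeta$, so that $Z^{\xi_m}=F_m*Z^\zeta$. The It\^o isometry gives
\begin{gather*}
\Ex\int_0^1\pat_1Z^{\xi_m}_t(\chi(t))\,dt=\Ex(w,\zeta)\ge cs_m,\\
\Ex\int_0^1\|\pat_1Z_t^{\xi_m}\|^2_\infty dt\le s_m^2\,\Ex\int_0^1\|\Lambda^kZ^\zeta_t\|^2_{L^2}dt\le Cs_m^2.
\end{gather*}
By the Paley--Zygmund inequality, $\|\pat_1Z^{\xi_m}_t\|_\infty\ge c's_m$ on a set of $dP\,dt$-measure at least $c'$, with $c'>0$ independent of $m$. On the other hand, Bernstein's inequality gives $\|\xi_m\|_{C^s}\le Cm^{s-k}$. So $\xi_m/s_m\to0$ in $L^\infty(\F_1;C^s)$.

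Suppose the lemma is false. Then $\xi\mapsto\pat_1Z^\xi$ maps $L^\infty(\F_1;C^s)$ into $L^0(\Omega\times[0,1];C(\mathbb T^n))$. Its graph is closed, because it is continuous into $L^2(\Omega\times[0,1]\times\mathbb T^n)$. By the closed graph theorem for F-spaces it is continuous. This contradicts the behaviour of $\xi_m/s_m$.
\end{proof}

\begin{thm}\label{sharp}
In each of the following situations there are data for which \eqref{model} has no classical solution with bounded $p$.
\begin{enumerate}
\item[(a)] $2\le k\le1+n/2$, $l=1$, $f=0$, and $\mathbf{(H2)}_k$ holds.
\item[(b)] $n\ge3$, $l=n+1$, $f=f(t,\omega,z)$, and $\mathbf{(H2)}_k$ holds for every $k$.
\end{enumerate}
In both cases, the strong solution has no continuous representative of $\pat_1q(t,\cdot)$, for $(t,\omega)$ in a set of positive measure.
\end{thm}

\begin{proof}
By Theorem \ref{uniq}, it suffices to prove the last assertion. Here $X^{0,x}_t=x+W_t\be_1$, and \eqref{qdef} gives $\hat q(t,x+W_t\be_1)=Z^{0,x}_t$. Since $\pat_1q=\pat_1\hat q-\pat_1^2p$ and $\pat_1^2p$ is continuous, we only need to make $\pat_1Z^{0,\cdot}_t$ discontinuous.

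(a) Take $T=1$ and $\varphi(x):=\xi(x-W_1\be_1)$, with $\xi$ from Lemma \ref{bad} for $s=k$. Then $Z^{0,x}=Z^\xi(x)$.

(b) Take $T=2$ and $\xi$ from Lemma \ref{bad} for $s=9/4$. We use the nonlinearity on $(1,2]$ to produce $\xi$ from smooth data. Write $\xi=\sum_{j\ge0}\xi_j$, using differences of dyadic de la Vall\'ee Poussin means. The $\xi_j$ are $\F_1$-measurable trigonometric polynomials, and the inequalities of Jackson and Bernstein give
\begin{equation}\label{bern}
\|\pat^\gamma\xi_j\|_\infty\le C_\gamma2^{j(|\gamma|-9/4)}\quad\text{for all }\gamma.
\end{equation}
Choose disjoint intervals $I_j\subset(1,2]$ of length $|I_j|=\frac122^{-9j/4}$, and let $a:=\sum_j2^j1_{I_j}$. Then $\int a^2dt<\infty$. Let $\varsigma$ be the first time at which $|\int_0^ta\,dW|=1$, with $\varsigma=\infty$ if this never happens. It is independent of $\F_1$, and $P(\varsigma=\infty)>0$. Take $h\in C_c^\infty(\R^n;\R^n)$ with $h(x)=x$ on $Q:=[-2\pi,2\pi]^n$.

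Split vectors of $\R^{n+1}$ as $z=(z',z'')\in\R^n\times\R$. Define
\[\varphi(x):=\Big(h(x-W_2\be_1)\int_0^{\varsigma\wedge2}a\,dW,\ 0\Big),\qquad f(t,z):=\Big(0,\ \sum_j1_{I_j}(t)\frac{\xi_j(2^{-j}z')-\xi_j(0)}{|I_j|\,P(\varsigma\ge t)}\Big).\]
By \eqref{bern}, both functions are bounded together with all their derivatives.

The first $n$ components of $Y^{0,x}$ form a martingale, with $Z'_t=a(t)1_{\{t\le\varsigma\}}h(x)$. For the last component and $x\in Q$, independence gives
\[Y''_1=\Ex_1\int_1^2f''(t,Z_t)\,dt=\sum_j\big(\xi_j(x)-\xi_j(0)\big)=\xi(x)-\xi(0).\]
Since $f=0$ on $[0,1]$, we have $Z''_t(x)=Z^\xi_t(x)-Z_t^{\xi(0)}$ there. The last term does not depend on $x$, and the interior of $Q$ contains a full period cell. Lemma \ref{bad} completes the proof.
\end{proof}

\begin{rem}
For systems with $v(E)<\infty$, the setting of \cite{CT}, Theorems \ref{main} and \ref{sharp} determine both the optimal number of derivatives and the dimensions in which the affine structure can be dropped. Two questions about classical solvability without $\mathbf{(H3)}$ are not settled here: the case $n=2$ with $v(E)=\infty$, and scalar equations with smooth data for $n\ge3$. Strong solutions exist and are unique in both cases.
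\end{rem}

\begin{thebibliography}{99}
\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady, On optimal matchings, Combinatorica 4 (1984), 259--264.
\bibitem{BM} V. Bally and A. Matoussi, Weak solutions for SPDEs and backward doubly stochastic differential equations, J. Theoret. Probab. 14 (2001), 125--164.
\bibitem{BBP} G. Barles, R. Buckdahn and E. Pardoux, Backward stochastic differential equations and integral-partial differential equations, Stochastics Stochastics Rep. 60 (1997), 57--83.
\bibitem{CT} S. Chen and S. Tang, Semi-linear backward stochastic integral partial differential equations driven by a Brownian motion and a Poisson point process, arXiv:1007.3201.
\bibitem{DM} C. Dellacherie and P.-A. Meyer, Probabilities and Potential, and Probabilities and Potential B, North-Holland, 1978 and 1982.
\bibitem{DTZ} K. Du, S. Tang and Q. Zhang, $W^{m,p}$-solution ($p\ge2$) of linear degenerate backward stochastic partial differential equations in the whole space, J. Differential Equations 254 (2013), 2877--2904.
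\bibitem{DZ} K. Du and Q. Zhang, Semi-linear degenerate backward stochastic partial differential equations and associated forward-backward stochastic differential equations, Stochastic Process. Appl. 123 (2013), 1616--1637.
\bibitem{HMY} Y. Hu, J. Ma and J. Yong, On semi-linear degenerate backward stochastic partial differential equations, Probab. Theory Related Fields 123 (2002), 381--411.
\bibitem{KS} Yu. Kabanov and C. Stricker, A teachers' note on no-arbitrage criteria, S\'eminaire de Probabilit\'es XXXV, Lecture Notes in Math. 1755, Springer, 2001, 149--152.
\bibitem{Kr} N. V. Krylov, On the It\^o--Wentzell formula for distribution-valued processes and related topics, Probab. Theory Related Fields 150 (2011), 295--319.
\bibitem{Ku} H. Kunita, Stochastic differential equations based on L\'evy processes and stochastic flows of diffeomorphisms, in Real and Stochastic Analysis, Birkh\"auser, 2004, 305--373.
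\bibitem{LM1} J.-M. Leahy and R. Mikulevi\v cius, On some properties of space inverses of stochastic flows, arXiv:1411.6277.
\bibitem{LM2} J.-M. Leahy and R. Mikulevi\v cius, On classical solutions of linear stochastic integro-differential equations, arXiv:1404.0345.
\bibitem{LTY} Y. Li, S. Tang and Y. Ye, Uniform spatial Schauder estimates for general backward stochastic partial differential equations with random coefficients, arXiv:2611.22285.
\bibitem{MYZ} J. Ma, H. Yin and J. Zhang, On non-Markovian forward-backward SDEs and backward stochastic PDEs, Stochastic Process. Appl. 122 (2012), 3980--4004.
\bibitem{MY} J. Ma and J. Yong, On linear, degenerate backward stochastic partial differential equations, Probab. Theory Related Fields 113 (1999), 135--170.
\bibitem{MZ} Q. Meng and Q. Zhang, The backward stochastic partial differential integral equations: solvability and comparison principle, arXiv:2606.16237.
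\bibitem{Me} M. M\'etivier, Semimartingales, de Gruyter, 1982.
\bibitem{PP} E. Pardoux and S. Peng, Backward stochastic differential equations and quasilinear parabolic partial differential equations, Lecture Notes in Control and Inform. Sci. 176, Springer, 1992, 200--217.
\bibitem{Pe} S. Peng, Stochastic Hamilton--Jacobi--Bellman equations, SIAM J. Control Optim. 30 (1992), 284--304.
\bibitem{Ta} S. Tang, Semi-linear systems of backward stochastic partial differential equations in $\R^n$, Chinese Ann. Math. Ser. B 26 (2005), 437--456.
\bibitem{TL} S. Tang and X. Li, Necessary conditions for optimal control of stochastic systems with random jumps, SIAM J. Control Optim. 32 (1994), 1447--1475.
\bibitem{TW} S. Tang and W. Wei, On the Cauchy problem for backward stochastic partial differential equations in H\"older spaces, Ann. Probab. 44 (2016), 360--398.
\bibitem{XXXY} J. Xiong, W. Xu, Z. Q. Xu and Y. Yang, Backward stochastic partial differential equations with unbounded random coefficients, arXiv:2610.09278.
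\end{thebibliography}
\end{document}
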